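\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\bf Optimally regular positions for arbitrary pairs of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Let $K$ and $L$ be convex bodies in $\R^n$, symmetric or not, each with barycentre or Santal\'o point at the origin. We show that $K$ has a linear image $\tilde K$, of the same volume as $L$, such that each of $\tilde K$ and $L$ is covered by $\exp(Cn\log^2(2t)/t^2)$ translates of the $t$-dilate of the other, for every $t\gs1$, and likewise for the polars. Thus the Euclidean ball in the theorems of Pisier and Vritsiou on regular $M$-positions can be replaced by any convex body, with every exponent $\beta<2$.

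The rate is optimal. One logarithm is known to suffice when $L$ is an ellipsoid, but we prove that no position of the cross-polytope relative to the cube avoids the second one. This also determines the order of the best constant for each exponent up to and including $\beta=2$.
\end{abstract}

\section{Introduction}

For convex bodies $K,L\subset\R^n$, let $N(K,L)$ be the smallest number of translates of $L$ needed to cover $K$. When both bodies contain the origin in their interiors, we write $K^\circ,L^\circ$ for the polars and set
\[
\cN(K,L;t):=\max\{N(K,tL),\,N(K^\circ,tL^\circ),\,N(L,tK),\,N(L^\circ,tK^\circ)\}.
\]
We call a convex body \emph{well placed} if its barycentre or its Santal\'o point is the origin. The second alternative means that the polar has barycentre at the origin, so this class is closed under polarity as well as under invertible linear maps.

V.~Milman \cite{Mil} proved that every symmetric convex body has a linear image $\tilde K$ with $\cN(\tilde K,B_2^n;1)\ls e^{Cn}$. Pisier \cite{Pis} showed that, for any given $\alpha<2$, one can have $\cN(\tilde K,B_2^n;t)\ls\exp(C_\alpha n/t^\alpha)$ at all large scales $t$. The symmetry assumption was removed, for a smaller range of exponents, in the main theorem of \cite{Vr}.

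\begin{theorem}{\rm (Vritsiou)}\label{thm:Vr}
For each $\beta\in(0,\frac25)$ there is a constant $D_\beta$ such that every well placed $K\subset\R^n$ has a linear image $\tilde K$ with
$\cN(\tilde K,B_2^n;t)\ls\exp(D_\beta n/t^\beta)$ for all $t\gs D_\beta^{1/\beta}$.
\end{theorem}

The comparison with the Euclidean ball has since been settled. Bizeul and Klartag \cite{BK} reached the exponent $2$ up to powers of $\log n$. Paouris and Pathak \cite{PP} found an affine image with
\begin{equation}\label{eq:ball}
\cN(\tilde K,B_2^n;t)\ls\exp\bigl(Cn\log(2t)/t^2\bigr)\qquad(t\gs1),
\end{equation}
which is optimal for the cross-polytope, and Brazitikos \cite{Br} obtained \eqref{eq:ball} in the isotropic position.

One of the main uses of these positions is to compare two general bodies $K$ and $L$. If we do so by way of the ball, through $N(K,tL)\ls N(K,\sqrt tB_2^n)N(B_2^n,\sqrt tL)$, then even \eqref{eq:ball} gives only $\exp(Cn\log(2t)/t)$, that is, the exponents $\beta<1$. The loss is real. Indeed, $\sqrt nB_1^n$ and $B_\infty^n/\sqrt n$ both satisfy \eqref{eq:ball}, while $\log N(nB_1^n,tB_\infty^n)\simeq n\log(2t)/t$ for $1\ls t\ls cn$ by a theorem of Sch\"utt \cite{Sch}. Our main result is that a better relative position recovers the whole range $\beta<2$ for every pair.

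\begin{theorem}\label{thm:main}
Let $K$ and $L$ be well placed convex bodies in $\R^n$. There is a linear image $\tilde K$ of $K$, of the same volume as $L$, such that
\begin{equation}\label{eq:main}
\cN(\tilde K,L;t)\ls\exp\Bigl(Cn\,\frac{\log^2(2t)}{t^2}\Bigr)\qquad\hbox{for every }t\gs1,
\end{equation}
and $\cN(\tilde K,L;t)=1$ for $t\gs C\sqrt{n\log(en)}$. Here $C$ is an absolute constant.

In particular, this one position satisfies $\cN(\tilde K,L;t)\ls\exp\bigl(C'(2-\beta)^{-2}\,n/t^\beta\bigr)$ for all $\beta\in(0,2)$ and all $t\gs1$.
\end{theorem}

We know of no earlier such statement even for symmetric bodies. The position is a random rotation of one isotropic body against another. This device goes back to \cite{BG,DMT}, and the inclusions at the last scale $\sqrt{n\log(en)}$ are not new: they underlie the estimates for Banach--Mazur distances and volume ratios in \cite{BK,Biz,GMP}. The new assertion is \eqref{eq:main}.

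In \cite{Pis,Vr} the covering estimates come with estimates for Gelfand numbers. For general pairs these fail completely (see Section \ref{sec:remarks}), and we use a two-sided substitute. For symmetric convex bodies $A,B$ and an integer $k\gs0$, put
\[
g_k(A,B):=\inf_{E,F}\ \sup\{\langle x,y\rangle:\ x\in A\cap E,\ y\in B\cap F\},
\]
where $E$ and $F$ run over the subspaces of codimension at most $k$. Note that $g_k=0$ for $k\gs n$.

\begin{proposition}\label{prop:widths}
In Theorem \ref{thm:main} we may also require that both pairs $(A,B)=(\tilde K-\tilde K,\,L^\circ-L^\circ)$ and $(A,B)=(\tilde K^\circ-\tilde K^\circ,\,L-L)$ satisfy
\begin{equation}\label{eq:widths}
g_0(A,B)\ls C_1\sqrt{n\log(en)},\qquad g_k(A,B)\ls C_1\sqrt{\frac nk}\,\log\frac{en}k\quad(1\ls k\ls n),
\end{equation}
with an absolute constant $C_1$.
\end{proposition}

It is natural to ask whether \eqref{eq:main} holds with a single logarithm, as \eqref{eq:ball} does. The answer is negative.

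\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. If $\tilde K$ is any linear image of $B_1^n$ whose volume is at least that of $B_\infty^n$, and $2\ls s\ls c\sqrt n$, then
\begin{equation}\label{eq:lower}
\sup_{t\gs s}\ (t/s)^{3/2}\log N(\tilde K,tB_\infty^n)\gs c\,n\,\frac{\log^2s}{s^2}.
\end{equation}
If moreover $\log N(\tilde K,tB_\infty^n)\ls\Gamma n\log^2(2t)/t^2$ for all $t\gs1$, then
\begin{equation}\label{eq:pointwise}
\log N(\tilde K,sB_\infty^n)\gs c_\Gamma\,n\,\frac{\log^2s}{s^2}\qquad\hbox{for every }2\ls s\ls c\sqrt n,
\end{equation}
where $c_\Gamma>0$ depends only on $\Gamma$.
\end{theorem}

So, for this pair, every position as in Theorem \ref{thm:main} attains the bound \eqref{eq:main}, up to the constant, at every scale $2\ls t\ls c\sqrt n$. Covering numbers of size $\exp(c\log^2n)$, which correspond to $s\simeq\sqrt n$, are familiar for the convex hull of the columns of a random sign matrix; see Alon, Lee and Shraibman \cite{ALS}. Theorem \ref{thm:lower} deals with all matrices and all scales. Together, the two theorems identify the best constants.

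\begin{corollary}\label{cor:const}
Let $D_\beta(n)$ be the infimum of all $D$ such that, for any well placed $K,L\subset\R^n$, some linear image $\tilde K$ of $K$ with the volume of $L$ satisfies $\cN(\tilde K,L;t)\ls\exp(Dn/t^\beta)$ for all $t\gs1$. Then, for $\frac32\ls\beta\ls2$ and $n$ larger than an absolute constant,
\[
D_\beta(n)\simeq\min\Bigl\{\frac1{(2-\beta)^2},\ \log^2n\Bigr\}.
\]
\end{corollary}

\section{Preliminaries}

The letters $C,c,C_1,\dots$ stand for positive absolute constants; those without a subscript may change from line to line. We write $a\simeq b$ if $ca\ls b\ls Ca$. Volume is denoted by $|\cdot|$, the $\ell_q$-norm by $\|\cdot\|_q$, and the Euclidean operator norm by $\|\cdot\|$. For a random vector $\xi$ we set $\|\xi\|_{L_2}=(\E\|\xi\|_2^2)^{1/2}$. We assume throughout that $n\gs2$, the case $n=1$ being trivial.

For a nonempty compact $A\subset\R^n$ let $h_A(x)=\max_{y\in A}\langle x,y\rangle$, and let $w(A)=\E h_A(G)$, where $G$ is a standard Gaussian vector. The width $w$ is translation invariant, and $w(A-A)=2w(A)$.

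\subsection{Results from the local theory}

We use four classical facts, for which \cite{AGM,MS,TJ} are general references.

\medskip\noindent\emph{1. Sudakov's inequality.} For every compact $A$ and $r>0$, we have $\log N(A,rB_2^n)\ls Cw(A)^2/r^2$.

\medskip\noindent\emph{2. Width of a union.} If $A_1,\dots,A_N\subseteq rB_2^n$, then Gaussian concentration gives
\begin{equation}\label{eq:union}
w(A_1\cup\dots\cup A_N)\ls\max_iw(A_i)+r\sqrt{2\log N}.
\end{equation}

\noindent\emph{3. The low $M^*$-estimate} \cite{PT}. For every symmetric convex body $A$ and $1\ls k\ls n$ there is a subspace $E$ of codimension $k$ with $A\cap E\subseteq C_0k^{-1/2}w(A)B_2^n$.

\medskip\noindent\emph{4. Random rotations.} Let $A,B\subseteq rB_2^n$ be symmetric convex bodies, let $U$ be uniformly distributed on $SO(n)$, and let $f(U)=\sup\{\langle Ux,y\rangle:x\in A,\,y\in B\}$. Then
\begin{equation}\label{eq:chevet}
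\E f\ls\frac{Cr}{\sqrt n}\bigl(w(A)+w(B)\bigr),\qquad\Prob(f>\E f+r^2u)\ls Ce^{-cnu^2}\quad(u>0).
\end{equation}
The first bound is Chevet's inequality for orthogonal matrices \cite{BG,DMT}; since $f\gs0$, passing from $O(n)$ to $SO(n)$ costs at most a factor $2$. The second is concentration on $SO(n)$, as $f$ is $r^2$-Lipschitz in the Hilbert--Schmidt metric.

\subsection{Isotropic convex bodies}

We call $K$ \emph{isotropic} if a uniform random point of $K$ has mean zero and identity covariance. This differs from the normalisation in \cite{Vr} by a dilation. An isotropic body satisfies $B_2^n\subseteq K\subseteq(n+1)B_2^n$; see \cite{KLS}. The one recent result that we use without proof is the following. It rests on the dimension-free Poincar\'e inequality for isotropic log-concave measures (see \cite{BKL}).

\begin{theorem}{\rm (Brazitikos, \cite[Corollary 1.3 with $m=1$]{Br})}\label{thm:Br}
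Let $X$ be a log-concave random vector in $\R^n$ with mean zero and identity covariance, and let $\Phi:\R^n\to\R$ be convex and $\rho$-Lipschitz. For every $v\gs C$,
\[
\E\Phi(G/\sqrt v)-C\rho\sqrt n\,e^{-cv}\ls\E\Phi(X)\ls\E\Phi(\sqrt v\,G)+C\rho\sqrt n\,e^{-cv}.
\]
\end{theorem}

Estimates for truncated widths such as the next one are due to Paouris and Pathak \cite{PP}, in a different position, and to Brazitikos \cite{Br} in the isotropic one. We need them for difference bodies, so we include the deduction. The heat flow argument in it is Bizeul's \cite{Biz}.

\begin{lemma}\label{lem:local}
Every well placed $K$ has a linear image $K_0$ such that both $A=K_0-K_0$ and $A=K_0^\circ-K_0^\circ$ satisfy
\begin{equation}\label{eq:local}
A\subseteq4\sqrt n\,B_2^n\qquad\hbox{and}\qquad w(A\cap rB_2^n)\ls C\sqrt{n\log(2r)}\quad\hbox{for all }r\gs1.
\end{equation}
\end{lemma}

\begin{proof}
The statement is symmetric in $K$ and $K^\circ$, so we may assume that $K$ has barycentre at the origin, and then that it is isotropic. Let $X$ be uniform on $K$ and set $K_0=K/\sqrt n$. Both $K_0$ and $K_0^\circ=\sqrt nK^\circ$ lie in $2\sqrt nB_2^n$. Given $r\gs1$, take $v=C\log(2r)$ so large that Theorem \ref{thm:Br} applies and $re^{-cv}\ls1$.

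Let $D=K^\circ\cap(z+rn^{-1/2}B_2^n)$ be nonempty. Then $\E h_{D-z}(X)=\E h_D(X)\ls1$. The lower bound in Theorem \ref{thm:Br}, for $\Phi=h_{D-z}$, gives $w(D)\ls C\sqrt v$.

Next let $D=K\cap(z+r\sqrt nB_2^n)$ be nonempty. The upper bound, again for $\Phi=h_{D-z}$, gives $\E h_D(X)\ls\sqrt v\,w(D)+Cn$. For $u>0$ the function $H_u(x)=\E h_D(x+\sqrt uG)$ is smooth and its gradient takes values in $D\subseteq K$. With $\nu$ the outer unit normal of $K$, the heat equation and the divergence theorem yield
\[
\frac d{du}\E H_u(X)=\frac1{2|K|}\int_{\partial K}\langle\nabla H_u,\nu\rangle\ls\frac1{2|K|}\int_{\partial K}\langle x,\nu\rangle=\frac n2.
\]
By Jensen's inequality, $\sqrt u\,w(D)=H_u(0)\ls\E H_u(X)\ls\E h_D(X)+nu/2$. Choosing $u=4v$, we get $w(D)\ls Cn\sqrt v$.

After rescaling, both $Q=K_0$ and $Q=K_0^\circ$ therefore satisfy
\[
\sup_zw\bigl(Q\cap(z+rB_2^n)\bigr)\ls C\sqrt{n\log(2r)}\qquad(r\gs1).
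\]
Sudakov's inequality for the sets $Q_z=Q\cap(z+2rB_2^n)$ shows that $\log N(Q,rB_2^n)\ls\log N(Q,2rB_2^n)+Cn\log(2r)/r^2$. Summing over the radii $2^jr$, we obtain $\log N(Q,rB_2^n)\ls Cn\log(2r)/r^2$.

Let $z$ run over the centres of such a cover. If $x,y\in Q$ and $\|x-y\|_2\ls r$, then $x$ and $y$ lie in a common $Q_z$. Hence $(Q-Q)\cap rB_2^n$ is the union of the sets $(Q_z-Q_z)\cap rB_2^n$, and \eqref{eq:union} finishes the proof.
\end{proof}

\subsection{Poisson variables}

If $W$ is a Poisson variable of mean at most $\mu$, then
\begin{equation}\label{eq:chernoff}
\Prob(W\gs u)\ls(e\mu/u)^u\qquad(u\gs\mu).
\end{equation}
Let $X=(X_j)$ be a finite family of independent Poisson variables of mean $p$. For a vector $\theta$ with nonnegative entries, set $\mathcal E(\theta)=\prod_j(1+\theta_j)^{X_j}e^{-p\theta_j}$. These are the usual exponential vectors of a Poisson process. From $\E z^{X_j}=e^{p(z-1)}$ one gets
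\begin{equation}\label{eq:expvec}
\E\,\mathcal E(\theta)=1,\qquad\E\bigl[\mathcal E(\theta)X_j\bigr]=p(1+\theta_j),\qquad\E\bigl[\mathcal E(\theta)\mathcal E(\theta')\bigr]=e^{p\langle\theta,\theta'\rangle}.
\end{equation}

\section{Covering a cross-polytope by cubes: proof of Theorem \ref{thm:lower}}

We test a matrix $T\in GL(n)$ on a sparse random vector. The first lemma below says that its image stays far from a small cube, even modulo a subspace of low dimension. The second says that economical covers of $TB_1^n$ would bring the image close to such a cube.

Throughout this section $X\in\mathbb Z_+^{2n}$ has independent Poisson coordinates of mean $p$. Define $J:\R^n\times\R^n\to\R^n$ by $J(u,u')=u-u'$. If $y\in\R^{2n}$ has nonnegative entries, then $\|Jy\|_1\ls\|y\|_1$ and $\|Jy\|_2\ls\|y\|_2$.

Fix a subspace $V\subset\R^n$ of dimension $d$. Let $P$ be the orthogonal projection onto $V^\perp$, let $S=PT$, and let $\Sigma$ be the sum of the singular values of $S$. For $\tau\gs0$ put
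\[
\delta_\tau(x):=\min\{\|x-Pb\|_2:\ \|b\|_\infty\ls\tau\}.
\]
This function is convex and $1$-Lipschitz in $x$, and nonincreasing in $\tau$.

\begin{lemma}\label{lem:peaks}
For all $h>0$ and $\tau\gs0$,
\[
\sqrt{ph}\;\Sigma\ls\tau n+\tau\sqrt{e^hnd}+\sqrt{e^hn}\,\|\delta_\tau(SJX)\|_{L_2}.
\]
\end{lemma}

\begin{proof}
By the polar decomposition there is an orthogonal matrix $O$, with rows $o_1,\dots,o_n$, such that ${\rm tr}(SO^{\mathsf T})=\Sigma$. For $x\in\R^n$ let $\theta(x)=(x_+,x_-)\in\R^{2n}$ consist of its positive and negative parts. Then $J\theta(x)=x$ and
\[
\langle\theta(x),\theta(y)\rangle=\frac12\sum_j|x_jy_j|+\frac12\langle x,y\rangle.
\]
With $\lambda=\sqrt{h/p}$, define a random vector $\xi\in\R^n$ by
\[
\xi_i=\tfrac12\bigl[\mathcal E(\theta(\lambda o_i))-\mathcal E(\theta(-\lambda o_i))\bigr].
\]
By \eqref{eq:expvec},
\[
\E|\xi_i|\ls1,\qquad\E[\xi_i\,JX]=\sqrt{ph}\;o_i,\qquad\E\xi_i^2=\tfrac12(e^h-1).
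\]
For $i\ne k$ the four products $\langle\theta(\pm\lambda o_i),\theta(\pm\lambda o_k)\rangle$ are equal, because $\langle o_i,o_k\rangle=0$. Hence $\E\xi_i\xi_k=0$. It follows that
\[
\E\langle\xi,SJX\rangle=\sqrt{ph}\;\Sigma,\qquad\E\|\xi\|_2^2\ls e^hn,\qquad\E\|(I-P)\xi\|_2^2\ls e^hd.
\]
Write $SJX=Pb+\eta$, where $\|b\|_\infty\ls\tau$ and $\|\eta\|_2=\delta_\tau(SJX)$. Then
\[
\langle\xi,SJX\rangle=\langle\xi,b\rangle-\langle(I-P)\xi,b\rangle+\langle\xi,\eta\rangle\ls\tau\|\xi\|_1+\tau\sqrt n\,\|(I-P)\xi\|_2+\|\xi\|_2\|\eta\|_2.
\]
Take expectations and apply the Cauchy--Schwarz inequality.
\end{proof}

For real $m>0$, let $\mathcal Y_m$ be the class of functions $Y=Y(X)$ with values in $\mathbb Z_+^{2n}$ such that $Y\ls X$ coordinatewise and $\|Y\|_1\ls m$. Set
\[
\Delta(m,\tau):=\sup_{Y\in\mathcal Y_m}\|\delta_\tau(SJY)\|_{L_2}.
\]
If $m<1$, then $\mathcal Y_m=\{0\}$ and so $\Delta(m,\tau)=0$.

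\begin{lemma}\label{lem:compress}
Let $p\ls(4e)^{-10}$ and $m\gs1$, and suppose that $N(mTB_1^n,\varepsilon B_\infty^n)\ls p^{-m/20}$. Then, for all $\tau\gs0$,
\[
\Delta(m,\tau+2\varepsilon)\ls\Delta(m/4,\tau)+2\|S\|\,p^{1/40}\sqrt m.
\]
\end{lemma}

\begin{proof}
Number the cubes of the given cover. Let $Y\in\mathcal Y_m$, let $Z$ be the index of the first cube containing $TJY$, and let $\bar Y=\E[Y\mid Z]$. By convexity $TJ\bar Y$ lies in the same cube. Thus $\|TJY-TJ\bar Y\|_\infty\ls2\varepsilon$, and
\begin{equation}\label{eq:shift}
\delta_{\tau+2\varepsilon}(SJY)\ls\delta_\tau(SJ\bar Y).
\end{equation}
The set $I_Z=\{j:\bar Y_j>\sqrt p\}$ is determined by $Z$. Since $\|\bar Y\|_1\ls m$, it has at most $m/\sqrt p$ elements, and the restriction of $\bar Y$ to its complement satisfies
\[
\|\bar Y\mathbf 1_{I_Z^c}\|_2\ls p^{1/4}\sqrt m.
\]

For each possible value $z$ of $Z$ the set $I_z$ is deterministic. Hence, unconditionally, $\sum_{j\in I_z}X_j$ is a Poisson variable of mean at most $m\sqrt p$. By \eqref{eq:chernoff} it exceeds $m/4$ with probability at most $(4e\sqrt p)^{m/4}\ls p^{m/10}$. As $Y\ls X$, a union bound over $z$ shows that the event $\Omega=\{\|Y\mathbf 1_{I_Z}\|_1\ls m/4\}$ satisfies $\Prob(\Omega^c)\ls p^{m/20}$.

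Split $Y\mathbf 1_{I_Z}=Y'+Y''$, where $Y'$ vanishes off $\Omega$ and $Y''$ vanishes on $\Omega$. Then $Y'\in\mathcal Y_{m/4}$. Also
\[
\|Y''\|_{L_2}\ls m\,p^{m/40}\ls p^{1/40}\sqrt m,
\]
because $m\ls e^{m-1}\ls p^{-(m-1)/20}$. Finally,
\[
\bar Y=\E[Y'\mid Z]+\E[Y''\mid Z]+\bar Y\mathbf 1_{I_Z^c}.
\]
Since $\delta_\tau$ is convex and $1$-Lipschitz, the conditional Jensen inequality gives
\[
\|\delta_\tau(SJ\bar Y)\|_{L_2}\ls\|\delta_\tau(SJY')\|_{L_2}+\|S\|\,(p^{1/40}+p^{1/4})\sqrt m.
\]
Together with \eqref{eq:shift}, this proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:lower}.} Write $\tilde K=nTB_1^n$. The volume assumption gives $|\det T|\gs n!/n^n\gs e^{-n}$. Put
\[
N(t):=N(\tilde K,tB_\infty^n)=N\bigl(TB_1^n,\tfrac tnB_\infty^n\bigr).
\]

{\bf Step 1.} Let $a>0$ be a small absolute constant; the constants $C$ below do not depend on it. Set
\[
p=\frac{a\log s}{s^2},\qquad\ell=\log\frac1p,\qquad m_0=16pn.
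\]
Since $p\ls a/s$, we have $\ell\gs\log s$, and we can make $p$ as small as we wish by decreasing $a$. Also $\ell\ls2\log s+\log\frac1{a\log2}$. Hence, if $c$ is small enough in terms of $a$, the assumption $s\ls c\sqrt n$ ensures that $pn\gs\ell\gs1$.

As $m_0\ell/20\gs\frac45an\log^2s/s^2$, to prove \eqref{eq:lower} it suffices to reach a contradiction from the hypothesis
\begin{equation}\label{eq:hyp}
\log N(t)\ls\frac{m_0\ell}{20}\Bigl(\frac st\Bigr)^{3/2}\qquad\hbox{for all }t\gs s.
\end{equation}

{\bf Step 2.} We choose $V$. Let $\sigma_1\gs\dots\gs\sigma_n$ be the singular values of $T$, and let $\Sigma_j=\sum_{i>j}\sigma_i$. Put $D=\lceil np^{1/100}\rceil$. For small $p$ we have $pn\ell\ls D\ls2np^{1/100}\ls n/4$.

Since $B_2^n\subseteq\sqrt nB_1^n$ and $B_\infty^n\subseteq\sqrt nB_2^n$, \eqref{eq:hyp} gives $N(TB_2^n,sB_2^n)\ls N(s)\ls e^D$. Project onto the span of the $j$ longest axes of $TB_2^n$ and compare volumes to get
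\[
\sigma_1\cdots\sigma_j\ls e^Ds^j\ls(es)^j\ls p^{-j}\qquad(D\ls j\ls n).
\]
With $j=D$ this gives $\sigma_D\ls1/p$, so $\Sigma_D\ls n/p$. With $j=2D$ it gives $\prod_{i>2D}\sigma_i\gs e^{-n}p^{2D}\gs e^{-3n/2}$ for small $p$. By the arithmetic--geometric mean inequality, $\Sigma_{2D}\gs\frac n2e^{-3}\gs n/50$.

Therefore $\Sigma_{2D}/\Sigma_D\gs p/50\gs e^{-2\ell}$, and there is $d$ with $D\ls d<2D$ such that
\[
1-\frac{\sigma_{d+1}}{\Sigma_d}=\frac{\Sigma_{d+1}}{\Sigma_d}\gs e^{-2\ell/D}\gs1-\frac{2\ell}D.
\]
Let $V$ be the span of the $d$ longest axes of $TB_2^n$. Then $\Sigma=\Sigma_d$ and $\|S\|=\sigma_{d+1}$, so
\begin{equation}\label{eq:V}
d\ls4np^{1/100},\qquad\Sigma\gs n/50,\qquad n\|S\|\ls2\ell\,p^{-1/100}\,\Sigma.
\end{equation}

{\bf Step 3.} For $i\gs0$ let $m_i=4^{-i}m_0$, $t_i=4^{2i/3}s$ and $\varepsilon_i=m_it_i/n=16ps\,4^{-i/3}$. By \eqref{eq:hyp},
\[
N(m_iTB_1^n,\varepsilon_iB_\infty^n)=N(t_i)\ls p^{-m_i/20}.
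\]
Apply Lemma \ref{lem:compress} for $i=0,1,\dots$ as long as $m_i\gs1$. Since $2\sum_i\varepsilon_i\ls\tau:=100ps$, we obtain
\[
\Delta(m_0,\tau)\ls4\|S\|\,p^{1/40}\sqrt{m_0}.
\]
The variable $W=\|X\|_1$ is Poisson of mean $m_0/8$, so $\Prob(W>m_0)\ls(e/8)^{m_0}\ls e^{-m_0}$. Hence
\[
\|W\mathbf 1_{\{W>m_0\}}\|_{L_2}\ls(\E W^4)^{1/4}e^{-m_0/4}\ls Cm_0e^{-m_0/4}\ls Ce^{-pn}\ls Cp.
\]
As $X\mathbf 1_{\{W\ls m_0\}}\in\mathcal Y_{m_0}$, we conclude that
\begin{equation}\label{eq:close}
\|\delta_\tau(SJX)\|_{L_2}\ls C\|S\|\,p^{1/40}\sqrt{pn}.
\end{equation}

{\bf Step 4.} Use Lemma \ref{lem:peaks} with $h=\ell/100$, so that $e^h=p^{-1/100}$. By \eqref{eq:V} and \eqref{eq:close},
\[
\tfrac1{10}\sqrt{p\ell}\;\Sigma\ls3\tau n+Cp^{\frac1{40}-\frac1{200}}\sqrt p\;n\|S\|\ls300\,psn+C\ell\,p^{1/100}\sqrt p\;\Sigma.
\]
For small $p$ the last term is at most half of the left-hand side. Since $\Sigma\gs n/50$, it follows that
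\[
\sqrt\ell\ls Cs\sqrt p=C\sqrt{a\log s}\ls C\sqrt{a\ell}.
\]
This is false when $a$ is small enough, which proves \eqref{eq:lower}.

\smallskip

{\bf Step 5.} Assume now the upper bound with constant $\Gamma$. For $u\gs1$ and $s\gs2$ we have $\log(2us)\ls2(1+\log u)\log s$, and so
\[
u^{3/2}\log N(us)\ls4\Gamma\,\frac{(1+\log u)^2}{\sqrt u}\;n\,\frac{\log^2s}{s^2}.
\]
This is at most half the right-hand side of \eqref{eq:lower} once $u$ exceeds some $u_\Gamma$. The supremum in \eqref{eq:lower} can thus be restricted to $s\ls t\ls u_\Gamma s$, where it is at most $u_\Gamma^{3/2}\log N(s)$. This gives \eqref{eq:pointwise}. \qed

\section{Proving Theorem \ref{thm:main} and Proposition \ref{prop:widths}}

We first show that the numbers $g_k$ control covering numbers. This plays the role of Carl's inequality \cite{Carl}. As there, the proof rests on the fact that the unit ball of a normed space of dimension at most $k$ contains an $\varepsilon$-net with at most $(3/\varepsilon)^k$ points, for $0<\varepsilon<1$. We use it once in a quotient and once in a subspace.

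\begin{lemma}\label{lem:carl}
Let $A,B$ be symmetric convex bodies with $g_k(A,B)<t/25$. Then
\[
N(A,tB^\circ)\ls e^{9k}N(A,2tB^\circ).
\]
\end{lemma}

\begin{proof}
Put $Q=B^\circ$ and $\varepsilon=1/25$. There are subspaces $E,F$ of codimension at most $k$ such that
\begin{equation}\label{eq:EF}
A\cap E\subseteq\varepsilon t\,(B\cap F)^\circ=\varepsilon tQ+F^\perp,
\end{equation}
the polar being taken in $\R^n$. Each set $A\cap(z+2tQ)$ lies in a translate of $D=2A\cap4tQ$. So it is enough to prove that $N(D,tQ)\ls e^{9k}$.

Take an $\varepsilon$-net in the image of $D$ in $\R^n/E$, and lift it to points $z_i\in D$. Every $x\in D$ can be written as $x=z_i+\varepsilon y+u$ with $y\in D$ and $u\in E$, and then $u\in3D$. Hence $D$ is covered by at most $(3/\varepsilon)^k$ translates of $3(D\cap E)+4\varepsilon tQ$.

By \eqref{eq:EF} and the inclusion $D\subseteq4tQ$, we have $D\cap E\subseteq2\varepsilon tQ+5t(Q\cap F^\perp)$. An $\varepsilon$-net in $Q\cap F^\perp$ therefore covers $D\cap E$ by at most $(3/\varepsilon)^k$ translates of $7\varepsilon tQ$. Altogether, $D$ is covered by at most $75^{2k}\ls e^{9k}$ translates of $25\varepsilon tQ=tQ$.
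\end{proof}

\begin{lemma}\label{lem:sum}
If symmetric convex bodies $A,B$ satisfy \eqref{eq:widths}, then for all $t\gs1$
\[
\max\{N(A,tB^\circ),\,N(B,tA^\circ)\}\ls\exp\bigl(Cn\log^2(2t)/t^2\bigr),
\]
where $C$ depends only on $C_1$. Both covering numbers equal $1$ for $t\gs t_*:=C_1\sqrt{n\log(en)}$.
\end{lemma}

\begin{proof}
Since $g_k(A,B)=g_k(B,A)$, we need only treat the first number. The bound on $g_0$ says that $A\subseteq t_*B^\circ$.

For $1\ls t<t_*$ let $k(t)=\lceil C_2n\log^2(2t)/t^2\rceil$, with $C_2$ large in terms of $C_1$. If $k(t)\ls n$, then $\log(en/k(t))\ls2\log(2t)$, so $g_{k(t)}(A,B)\ls2C_1t/\sqrt{C_2}<t/25$. If $k(t)>n$, then $g_{k(t)}(A,B)=0$. In this range of $t$ the quantity $n\log^2(2t)/t^2$ is bounded below in terms of $C_1$, so rounding up costs only a constant factor. Iterating Lemma \ref{lem:carl}, we get
\[
\log N(A,tB^\circ)\ls9\sum_{j\gs0:\ 2^jt<t_*}k(2^jt)\ls Cn\sum_{j\gs0}\frac{\log^2(2^{j+1}t)}{4^jt^2}\ls Cn\,\frac{\log^2(2t)}{t^2}.\qedhere
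\]
\end{proof}

\noindent{\it Proof of the theorem and the proposition.} Let $K_0$ and $L_0$ be the linear images of $K$ and $L$ given by Lemma \ref{lem:local}. Let $(A,B)$ be either $(K_0-K_0,\,L_0^\circ-L_0^\circ)$ or $(K_0^\circ-K_0^\circ,\,L_0-L_0)$. In each case both bodies satisfy \eqref{eq:local}.

\smallskip

{\bf Step 1.} For $1\ls k\ls n$ set
\[
r_k=C_3\sqrt{\frac nk\log\frac{en}k},\qquad A^{(k)}=A\cap r_kB_2^n,\qquad B^{(k)}=B\cap r_kB_2^n.
\]
We have $\log(2r_k)\ls\log(2C_3)+\log(en/k)$. So, if $C_3$ is large enough, \eqref{eq:local} gives
\begin{equation}\label{eq:fixed}
\max\{w(A^{(k)}),\,w(B^{(k)})\}\ls\frac{r_k\sqrt k}{2C_0}.
\end{equation}
By the low $M^*$-estimate there is a subspace $E_k$ of codimension $k$ with $A^{(k)}\cap E_k\subseteq\frac12r_kB_2^n$. Then $A\cap E_k$ contains no vector of length $r_k$, and by convexity $A\cap E_k\subseteq A^{(k)}$. In the same way we find $F_k$ of codimension $k$ with $B\cap F_k\subseteq B^{(k)}$. Using the subspaces $UE_k$ and $F_k$, we see that for every $U\in SO(n)$
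\[
g_k(UA,B)\ls f_k(U):=\sup\{\langle Ux,y\rangle:\ x\in A^{(k)},\ y\in B^{(k)}\}.
\]

{\bf Step 2.} Let $U$ be uniformly distributed on $SO(n)$. By \eqref{eq:chevet} and \eqref{eq:fixed}, $\E f_k\ls Cr_k^2\sqrt{k/n}$. Apply the deviation bound in \eqref{eq:chevet} with $u$ a large multiple of $\sqrt{k/n}$. With probability at least $1-10^{-k}$,
\[
f_k(U)\ls Cr_k^2\sqrt{\frac kn}=CC_3^2\sqrt{\frac nk}\,\log\frac{en}k.
\]
Moreover, \eqref{eq:chevet} and \eqref{eq:local} with $r=4\sqrt n$ give $\E\,g_0(UA,B)\ls C\sqrt{n\log(en)}$. By Markov's inequality, ten times this bound holds with probability at least $9/10$.

The exceptional events, for all $k$ and both pairs, have total probability at most $2(\frac19+\frac1{10})<1$. We fix $U$ outside them. Then $(UA,B)$ satisfies \eqref{eq:widths} for both pairs.

\smallskip

{\bf Step 3.} For any bodies $K',L'$ with the origin in their interiors we have
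\[
K'\subseteq K'-K',\qquad\bigl((L')^\circ-(L')^\circ\bigr)^\circ\subseteq L'.
\]
Also $(UK_0)^\circ=UK_0^\circ$. Hence Lemma \ref{lem:sum} for the first pair bounds $N(UK_0,tL_0)$ and $N(L_0^\circ,t(UK_0)^\circ)$, and for the second pair it bounds $N((UK_0)^\circ,tL_0^\circ)$ and $N(L_0,tUK_0)$.

\smallskip

{\bf Step 4.} Taking $t=1$ in Step 3 and comparing volumes shows that $\rho:=(|L_0|/|K_0|)^{1/n}\simeq1$. Replacing $UK_0$ by $\rho UK_0$ multiplies the numbers $g_k$ by $\rho^{\pm1}$. So \eqref{eq:widths}, and with it Step 3, remains valid with other absolute constants.

Finally, write $L=RL_0$ with $R\in GL(n)$, and set $\tilde K=\rho RUK_0$. Then $|\tilde K|=|L|$. Applying $R$ to two bodies applies $(R^{\mathsf T})^{-1}$ to their polars, and changes neither $\cN$ nor the numbers $g_k$ in Proposition \ref{prop:widths}. This proves the proposition, \eqref{eq:main}, and the statement for $t\gs C\sqrt{n\log(en)}$. The last assertion of the theorem follows from $\log x\ls x^\eta/\eta$ with $\eta=(2-\beta)/2$. \qed

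\bigskip

\noindent{\it Proof of Corollary \ref{cor:const}.} Theorem \ref{thm:main} gives $D_\beta(n)\ls C(2-\beta)^{-2}$. It also gives $D_\beta(n)\ls C\log^2n$, since only $t\ls C\sqrt{n\log(en)}$ matters.

Conversely, let $D$ be admissible, and take $K=B_1^n$, $L=B_\infty^n$. As $\beta\gs\frac32$, the left-hand side of \eqref{eq:lower} is at most $Dn/s^\beta$. Thus $D\gs c\,s^{\beta-2}\log^2s$ for $2\ls s\ls c\sqrt n$. Choose $s=\min\{e^{1/(2-\beta)},c\sqrt n\}$, read as $c\sqrt n$ when $\beta=2$. Then $s^{\beta-2}\gs1/e$, and the lower bound follows. \qed

\section{Remarks and applications}\label{sec:remarks}

1. If $L$ is an ellipsoid, we can take $L_0=B_2^n$. Then $f_k(U)\ls2r_k$ for every $U$, and the same summation returns the single logarithm of \eqref{eq:ball}. In general each of the two bodies contributes one factor $\log(2t)$.

\medskip

2. Giving up the equality of volumes does not improve the rate in \eqref{eq:main}. Suppose that in every dimension some affine image $\tilde K$ of $B_1^n$ satisfies $\cN(\tilde K,B_\infty^n;t)\ls e^{n\phi(t)}$ for $t\gs t_0$, with $\phi$ and $t_0$ independent of $n$. Then $t_0e^{\phi(t_0)}\tilde K$ has at least the volume of the cube. Applying \eqref{eq:lower} to a translate of it excludes $\phi(t)=o(\log^2t/t^2)$.

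\medskip

3. The Gelfand number $c_l(\tilde K,L)$ is the infimum of all $r$ such that $\tilde K\cap E\subseteq rL$ for some subspace $E$ of codimension $l-1$. For $L=B_2^n$ it can be bounded by a power of $n/l$ \cite[Proposition 3]{Vr}. No such bound can be added to Theorem \ref{thm:main}.

To see this, let $\tilde K=TB_1^n$ and $L=B_\infty^n$ have equal volumes, with $N(\tilde K,L)\ls e^{Cn}$. As in Step 2 of the proof of Theorem \ref{thm:lower}, the singular values of $T$ satisfy $\sigma_1\cdots\sigma_j\ls e^{Cn}n^j$. Since $|\det T|=n!$, we get $\sigma_{j+1}\gs cn$ for $j\ls n/2$. Let $l=\lceil n/4\rceil$ and $r>c_l(\tilde K,L)$. By the Hahn--Banach theorem, applied to each row, $T$ agrees on a subspace of codimension $l-1$ with a matrix $T'$ whose entries are at most $r$ in absolute value. Hence
\[
cn\ls\sigma_{2l-1}(T)\ls\sigma_l(T')\ls rn/\sqrt l,
\]
and so $c_{\lceil n/4\rceil}(\tilde K,L)\gs c'\sqrt n$.

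\medskip

4. We do not claim that \eqref{eq:main} is optimal in the remaining window $c\sqrt n\ls t\ls C\sqrt{n\log(en)}$. To have $\cN(\tilde K,L;C\sqrt n)=1$ with $|\tilde K|=|L|$ would bound the volume ratio of any two convex bodies by $C\sqrt n$ (see \cite{GMP} for this problem), and we do not prove that.

\subsection{Comparison of volumes of projections and sections}

\begin{corollary}
In the position constructed above, for every $1\ls l\ls n$ and every $l$-dimensional subspace $F$, the ratios
\[
\Bigl(\frac{|{\rm Proj}_F\tilde K|}{|{\rm Proj}_FL|}\Bigr)^{1/l}\qquad\hbox{and}\qquad\Bigl(\frac{|\tilde K\cap F|}{|L\cap F|}\Bigr)^{1/l},
\]
as well as their reciprocals, are at most $C\sqrt{n/l}\,\log(en/l)$.
\end{corollary}

\begin{proof}
Let $Q=(L^\circ-L^\circ)^\circ$, a symmetric convex body contained in $L$. Let $t$ be a large multiple of $\sqrt{n/l}\,\log(en/l)$. By Proposition \ref{prop:widths} and Lemma \ref{lem:sum}, $N(\tilde K,tQ)\ls e^l$. Projecting the cover gives $|{\rm Proj}_F\tilde K|\ls(et)^l|{\rm Proj}_FQ|$. By Brunn's theorem the central section of $Q$ is the largest one parallel to $F$, so also $|\tilde K\cap F|\ls(et)^l|Q\cap F|$. For the reciprocals, exchange the roles of $\tilde K$ and $L$.
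\end{proof}

\end{document}
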